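\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\wh}{\widehat}
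\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Concentration of lozenge tilings on strip domains]{Concentration of Lozenge Tilings on Strip Domains\\ by Comparison with Trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's concentration theorem for uniformly random lozenge tilings of strip domains whose arctic boundary has at most one cusp. With overwhelming probability, the height function is within $n^\delta$ of its limit shape, and it equals the limit shape beyond distance $n^{1/3+\delta}$ from the liquid region. The proof is a maximum principle. Its barriers are built from complex translates of the limit shape, and its local models are tilings of trapezoids, which we control by an exact formula for two moments.
\end{abstract}

\maketitle

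\section{Introduction}

A large random lozenge tiling typically separates into \emph{frozen} regions, each covered by one type of lozenge, and a \emph{liquid} region in which all three types occur. Its height function follows a deterministic limit shape \cite{CKP}, and the two phases meet along the \emph{arctic boundary} \cite{KO,ADPZ}. On a domain of size $n$, the height is expected to deviate only logarithmically, and the arctic boundary by order $n^{1/3}$. Huang \cite{H} proved such bounds on strips, up to factors $n^\delta$. His theorem is an input to the proofs of Airy and Pearcey universality for polygons \cite{AH,HYZ}. We state it informally here, and precisely as Theorem \ref{t:main}.

\begin{thm}[\cite{H}]
Consider a uniformly random lozenge tiling of a strip domain of size $n$, whose arctic boundary is regular apart from at most one cusp. For every $\delta>0$, with overwhelming probability, the height function differs from its limit shape by less than $n^\delta$, and the two coincide beyond distance $n^{1/3+\delta}$ from the liquid region.
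\end{thm}

The proof in \cite{H} replaces the tiling by non-intersecting walks whose drift depends on the whole current configuration through a variational problem. Constructing that drift requires a deformation theory for complex slopes and an expansion of partition functions. The walks are then analyzed by a multi-scale study of dynamical loop equations, on spectral domains adapted to edges, tangency locations and cusps. The purpose of this paper is to give a proof that needs none of these steps. It has three ingredients.

The first is a polylogarithmic concentration bound for trapezoids with \emph{arbitrary} data on the long side. The rows of such a tiling form a Markov chain, and one determinant identity gives the conditional mean and variance of the characteristic polynomial of the next row. These two moments suffice to follow the chain along a complex characteristic.

The second is a maximum principle. We continue the limit shape harmonically in the space variable and translate it by a complex number $\zeta$ of size about $n^{\delta-1}$, in macroscopic units. The translate is liquid everywhere, and trapezoids approximate it locally to any order. A penalized minimum over $\zeta$ is then a strict barrier, which can be lowered one lattice step at a time. This argument treats the bulk, the edge, the tangency locations and the cusp at once.

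The third converts a bound on the height into exact freezing. If the height is known up to $M$, then at most $M$ level lines can enter a frozen region. The curvature of the arctic boundary keeps them close to it.

Several of these ideas have a history. Lowering a barrier by local comparisons goes back to Caputo, Martinelli and Toninelli \cite{CMT}, and to Laslier and Toninelli \cite{LT1,LT2}; in \cite{LT1} a curved limit shape is matched to second order by hexagons. Aggarwal \cite{Agg} used non-intersecting walks with general initial data as local models. Laslier \cite{Las} proved polylogarithmic fluctuation bounds in the absence of frozen regions. The closest work in method is that of Aggarwal and Toninelli \cite{AT} on Glauber dynamics for the hexagon. They handle the arctic boundary with volume-tilted barriers, a decomposition into annuli and a comparison of level lines. Our penalized minimum is the inf-convolution familiar from viscosity solutions \cite{LL}, taken in a complex variable. The use of characteristics for rigidity follows Huang and Landon \cite{HL} and \cite{H}. For trapezoids with regular data, height fluctuations were obtained by steepest descent in \cite{Pet}. Recently Huang \cite{H26} extended the contour integral approach to general polygons, through an approximate inverse Kasteleyn matrix with a separate local form in each regime.

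No result of \cite{H} is used below. Besides standard inequalities, we quote only the law of large numbers of \cite{CKP} and the identification of the Krawtchouk ensemble in \cite{KOR}.

Section \ref{s:main} states the theorem, and Section \ref{s:burgers} collects deterministic facts about complex slopes. Section \ref{s:proof} deduces the theorem from three propositions, which are proved in Sections \ref{s:frozen}, \ref{s:local} and \ref{s:trap}.

\subsection*{Notations} We write $\bH^\pm$ for the open upper and lower half-planes, and $\Delta(\mathbf x)=\prod_{i<j}(x_j-x_i)$. The Cauchy transform of a density $\mu$ is $\cC\mu(z)=\int\mu(s)\,\rd s/(z-s)$. Constants $c,C>0$ do not depend on $n$ and may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $D$, it fails with probability at most $n^{-D}$ for large $n$. Such bounds will always be uniform in the auxiliary parameters, so that polynomially many of them can be combined.

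\section{Main Results}\label{s:main}

\subsection{Tilings and Height Functions}

We use the triangular lattice with vertex set $\bZ^2$ and edge directions $(1,0)$, $(0,-1)$, $(1,1)$. A \emph{height function} is an integer-valued function whose increments in these three directions belong to $\{0,1\}$. It is extended linearly to faces. Height functions encode lozenge tilings, and their level lines are non-intersecting Bernoulli walks with steps $(0,1)$ and $(1,1)$. Unless we say that we use \emph{lattice units}, both the lattice and the heights are rescaled by $1/n$.

For a finite set $\Pi$ of vertices, let $\del\Pi$ be the set of its neighbors outside $\Pi$. A random height function is \emph{Gibbs on $\Pi$} if it is conditionally uniform on $\Pi$, given its values on $\del\Pi$.

\begin{lem}\label{l:compare}
Let $H$ and $\wh H$ be Gibbs on $\Pi$. For any $v\in\Pi$, any function $b:\del\Pi\to\bR$ and any number $b'$,
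\[
\bP\big(H\le b\text{ on }\del\Pi,\ H(v)>b'\big)\le\bP\big(\wh H<b\text{ somewhere on }\del\Pi\big)+\bP\big(\wh H(v)>b'\big).
\]
The same holds with all inequalities between heights reversed.
\end{lem}

\begin{proof}
The maximum and the minimum of two height functions are height functions. By Holley's inequality, uniform measures with ordered boundary values therefore admit an ordered coupling; compare \cite[Lemma 18]{CEP}. Sample the two boundary conditions independently, and use this coupling whenever they are ordered.
\end{proof}

\subsection{Limit Shapes on Strip Domains}

Fix $\ft>0$ and affine functions $\fa\le\fb$ with slopes in $\{0,1\}$. The associated \emph{strip domain} is
\[
\fD=\{(x,t):0\le t\le\ft,\ \fa(t)\le x\le\fb(t)\}.
\]
Its sides are called west, east, south ($t=0$) and north ($t=\ft$). A Lipschitz function is \emph{admissible} if its gradient lies in the triangle with corners $(0,0)$, $(1,0)$, $(1,-1)$. Let $h:\del\fD\to\bR$ have an admissible extension, and be constant on the west side and on the east side. The \emph{limit shape} $H^*$ is the admissible extension of $h$ that maximizes the entropy functional of \cite{CKP}.

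The \emph{liquid region} $\fL$ is the set where $\nabla H^*$ lies in the interior of the triangle. We let $\cK$ be its closure in $\fD$, and $I_t=\{x:(x,t)\in\cK\}$. The components of $\fD\setminus\cK$ are called \emph{facets}, and the \emph{arctic boundary} $\fA$ separates them from $\fL$. A point of $\fA$ is a \emph{tangency location} if the tangent there is parallel to a lattice direction. The \emph{complex slope} $f:\fL\to\bH^-$ is defined by
\begin{equation}\label{e:slope}
\arg f=-\pi\del_xH^*,\qquad\arg(1+f)=\pi\del_tH^*,\qquad\text{and we set}\quad\chi=\frac f{1+f}\in\bH^-.
\end{equation}

\begin{assumption}\label{a:shape}
One of the following two alternatives holds.
\begin{itemize}
\item[(P)] The north side is \emph{packed}, that is, $\del_xh=1$ on it.
\item[(E)] The slice $I_\ft$ is an interval, and $H^*$ extends to a limit shape on the strip of some height $\ft'>\ft$ with the same sides. This extension satisfies (a)--(d) below.
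\end{itemize}
\begin{enumerate}
\item[(a)] Either $I_t=[E_1(t),E_2(t)]$ for all $t$, or this holds for $t\ge t_c$ and $I_t=[E_1(t),E_1'(t)]\cup[E_2'(t),E_2(t)]$ for $t<t_c$. The graphs of these functions form $\fA$. In the second case $E_1'$ and $E_2'$ meet at a cusp $(E_c,t_c)$, which is not a tangency location.
\item[(b)] There is at most one tangency location on each of $E_1$ and $E_2$, and there are no others. They lie on the west or east side, at times in $(0,\ft)$.
\item[(c)] On each facet, $\nabla H^*$ equals one of the three corners.
\item[(d)] The slope $f$ extends continuously to the closure of $\fL$, with values in $\bR\cup\{\infty\}$ on $\fA$. Near each point of this closure there is an analytic function $Q_0$, with $Q_0(\bar f)=\overline{Q_0(f)}$, such that $Q_0(f)=x(f+1)-tf$. The root $f$ of this equation is simple off $\fA$, triple at the cusp, and double elsewhere on $\fA$. (At $f=\infty$ the equation is read in the form \eqref{e:Q} below.)
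\end{enumerate}
In case (P), and only for the second assertion of Theorem \ref{t:main}, we assume (a)--(d) on $\fD$ itself, except that $E_1$ and $E_2$ now meet at a horizontal tangency on the north side.
\end{assumption}

\begin{rem}
This is \cite[Assumption 2.4]{H} without its injectivity condition (3e), which we do not need. We have made three conventions of \cite{H} explicit. The words ``piecewise constant'' in its condition (3c) are taken to mean constant on each facet, as in Section 3 there. The multiplicities in (d) are those used in its Appendix D. Finally, \cite{H} lists (a)--(d) only under (E), but its treatment of the packed case (Remark 5.9 there) relies on the same description of $\fA$. We prove the height bound in case (P) for every $h$. We do not claim exact freezing for packed data whose arctic boundary is irregular.
\end{rem}

\subsection{Main Results}

Fix $\delta>0$, and let $\fL_+^\delta$ be the set of points of $\fD$ within distance $n^{\delta-2/3}$ of $\fL$. We take $n$ such that $\fD$ is a union of faces of the rescaled lattice. Let $H$ be a uniformly random height function on $\fD$ with boundary values $h_n$.

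\begin{assumption}\label{a:data}
We have $|h_n-h|<n^{\delta/50-1}$ on $\del\fD$. Moreover, $h_n=h$ on the west and east sides, on $\del\fD\setminus\fL_+^{\delta/50}$, and on the north side if it is packed.
\end{assumption}

\begin{thm}[{\cite[Theorem 2.6]{H}}]\label{t:main}
Under Assumptions \ref{a:shape} and \ref{a:data}, the following hold with overwhelming probability.
\begin{enumerate}
\item $|H-H^*|<n^{\delta-1}$ on $\fD$.
\item $H=H^*$ on $\fD\setminus\fL_+^\delta$.
\end{enumerate}
\end{thm}

Our starting point is the law of large numbers \cite[Theorem 1.1]{CKP}: if $h_n\to h$ uniformly, then $\sup|H-H^*|\to0$ in probability. It upgrades in a standard way \cite{CEP}.

\begin{lem}\label{l:lln}
For each fixed $m>0$, we have $|H-H^*|\le m$ on $\fD$ w.o.p.
\end{lem}

\begin{proof}
Reveal $H$ along the horizontal segment from the west side to a vertex $v$. By monotonicity, the Doob martingale of $H(v)$ has $O(n)$ increments, each of size at most $1/n$. Apply Azuma's inequality, and use that $\bE H\to H^*$ uniformly.
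\end{proof}

\section{Complex Burgers Equation}\label{s:burgers}

Let $f(z,t)\in\bH^-$ be holomorphic in $z=x+\ri y\in\bH^+$ and real analytic in $(z,t)$. Write $\chi=f/(1+f)$, and $\ell=\log f$ with $-\pi<\Im\ell<0$. Suppose that $f$ solves the complex Burgers equation $\del_tf+\chi\del_zf=0$. Then the form $\ell\,\rd z-\log(1+f)\,\rd t$ is closed. So there is locally a real \emph{potential} $u$ with
\begin{equation}\label{e:pot}
\pi\del_xu=-\Im\ell,\qquad\pi\del_yu=-\Re\ell,\qquad\pi\del_tu=\arg(1+f).
\end{equation}
The slope is constant along each characteristic $z=w+(t-s)\chi$, and there
\begin{equation}\label{e:char}
u(z,t)=u(w,s)-\frac{t-s}\pi\Im\big[\chi\ell-\log(1+f)\big].
\end{equation}
For two slopes $f$ and $\tilde f$ we will also use the identity
\begin{equation}\label{e:lip}
\chi-\tilde\chi=\chi(1-\tilde\chi)(1-e^{\tilde\ell-\ell}).
\end{equation}

\subsection{The Arctic Boundary}\label{s:arctic}

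Assume (a)--(d). By (d), $\fA$ is the envelope of a family of lines, and its tangent has direction $(f,f+1)$. By (b), $f\ne-1$ on $\cK$, except at the north tangency in case (P). Away from that point we divide the equation in (d) by $f+1$ and obtain
\begin{equation}\label{e:Q}
Q(\chi)+t\chi=x,\qquad Q(\chi)=(1-\chi)\,Q_0\Big(\frac\chi{1-\chi}\Big).
\end{equation}
At $v_0=(x_0,t_0)\in\cK$, with $\chi_0=\chi(v_0)$, we have
\begin{equation}\label{e:normal}
Q(\chi)+t_0\chi-x_0=a(\chi-\chi_0)^j+\cdots,\qquad a\ne0,\quad j\in\{1,2,3\}.
\end{equation}
If $j=1$, then $\chi_0\notin\bR$, because a simple real root would remain real nearby. If $j\ge2$, then \eqref{e:Q} has a multiple root along the curve $t=-Q'(\chi)$, $x=Q(\chi)+t\chi$, $\chi\in\bR$. On this curve $\rd x/\rd t=\chi$ and $\rd^2x/\rd t^2=-1/Q''(\chi)$. The points near $v_0$ where two of the $j$ roots are non-real form a connected set, lying on the side towards which the curve bends. This set contains $\fL$ near $v_0$ and avoids $\fA$, so within the strip it equals $\fL$. At the north tangency the same reasoning applies to $Q_0$. We record three consequences.

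\begin{enumerate}
\item[(G1)] The arcs of $\fA$ have curvature bounded below. The left ends of liquid intervals are convex in $t$, and the right ends are concave.
\item[(G2)] The facet next to an arc has gradient $(0,0)$, $(1,-1)$ or $(1,0)$, according as $0<\chi<1$, $\chi>1$ or $\chi<0$ on the arc. Indeed, by \eqref{e:slope} this is the limit of $\nabla H^*$ from the liquid side, and affine functions that agree on a curved arc are equal.
\item[(G3)] At the cusp, $|\Im\chi(x,t_c)|\ge c|x-E_c|^{1/3}$ and $\chi_0\notin\{0,1\}$. Hence, for $x$ near $E_c$, the value $H^*(x,t_c)$ differs from the affine function of the adjacent facet by at least $c|x-E_c|^{4/3}$.
\end{enumerate}

\subsection{Extension of the Limit Shape}

\begin{prop}\label{p:ext}
In case \emph{(E)} there is $c_0>0$ with the following property. On the set $\{(z,t):\Im z>0,\ \dist((z,t),\cK)<c_0\}$ there is a solution of the Burgers equation, with $\chi$ bounded and with a potential $u$. Both $\chi$ and $u$ extend continuously to $\Im z=0$, and:
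\begin{enumerate}
\item On $\cK$, $\chi$ is given by \eqref{e:slope}. At real points of $\fD$, $u=H^*$.
\item $|\del_z\ell|\le C/y$ and $|\ell|\le C\log(1/y)$.
\item Near each $v_0\in\cK$, $\chi(z,t)$ is the only root of $Q(\chi)+t\chi=z$ in $\bH^-$ near $\chi(v_0)$.
\item The restriction of $\chi$ to $\cK$ is locally injective. For each $(x_0,t_0)\in\cK$ there are a sign and $c>0$ such that $|\Im\chi(x_0\pm s,t_0)|\ge c\sqrt s$ for all small $s>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work in a small ball around $v_0\in\cK$. If $j=1$ in \eqref{e:normal}, the implicit function theorem gives the root in (3). Let $j\ge2$. At the cusp we have $a>0$. Indeed, for $t$ slightly above $t_c$ the point $(x_0+(t-t_c)\chi_0,t)$ is liquid, so $a(\chi-\chi_0)^2+\cdots=t_c-t$ has a non-real root near $\chi_0$.

For $\Im z>0$, the equation $Q(\chi)+t\chi=z$ has $j$ roots near $\chi_0$, and none is real. The number of them in $\bH^-$ is therefore constant. Testing at $(z,t)=(x_0+\ri\varepsilon,t_0)$ shows that this number is one, both for $j=2$ and for $j=3$ with $a>0$. This defines $\chi(z,t)$. It is analytic and solves the Burgers equation. It extends continuously to real $z$, because each cluster set is connected and consists of roots. By Section \ref{s:arctic}, its boundary values agree with \eqref{e:slope} on $\fL$ and are real on the facets.

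Part (2) holds on a smaller ball, because $\Im\ell$ is bounded and harmonic. So the potential also extends continuously. By \eqref{e:pot} we can normalize it to equal $H^*$ on $\fL$. At frozen points in the interior of $\fD$ we have $\chi\notin\{0,1\}$. This is clear if $\chi_0\notin\{0,1\}$. Otherwise $v_0$ is a tangency location, and by \eqref{e:Q} the value $\chi_0$ is taken only on the tangent line, which is a side of $\fD$. Thus $u$ is affine on each frozen piece of the ball. It agrees with $H^*$ on the adjacent curved arc, and so on the whole piece.

Two of these local solutions agree on any half-ball centered on $\cK$ on which both are defined, since they are analytic and share their boundary values on an open part of $\fL$. By compactness they patch together for small $c_0$.

For (4), a non-real $\chi$ determines the real pair $(x,t)$ through \eqref{e:Q}. A real value on $\cK$ does so too, since then $t=-Q'(\chi)$. The lower bound follows from \eqref{e:normal}.
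\end{proof}

\subsection{Limit Shapes of Trapezoids}\label{s:Hmu}

The following construction is well known \cite{Pet,DM,BG}, and the inversion argument is as in \cite{Bia}. Let $\mu:\bR\to[0,1]$ have compact support and mass $N>0$. Put $p=\cC\mu$, so that $-\pi<\Im p<0$ on $\bH^+$. As initial data we take
\begin{equation}\label{e:init}
\ell_0^\mu=-p-\ri\pi,\qquad\chi_0^\mu=\frac1{1-e^p}\in\bH^-.
\end{equation}
Note that $\chi_0^\mu(w)=-w/N+O(1)$ at infinity.

Let $0\le t<N$ and $z\in\bH^+$. For large $R$, the map $w\mapsto z-t\chi_0^\mu(w)$ sends $\{|w|<R,\ \Im w>\Im z/2\}$ into a compact subset of itself. So it has a unique fixed point, which is attracting and depends analytically on $(z,t)$. In other words, there is a unique $w\in\bH^+$ with $z=w+t\chi_0^\mu(w)$. We call it the \emph{foot} of $(z,t)$, and set $p_t(z)=p(w)$.

Then $\ell=-p_t-\ri\pi$ defines a solution of the Burgers equation. Since $-\pi<\Im p_t<0$ and $p_t(z)\sim(N-t)/z$ at infinity, we have $p_t=\cC\mu_t$ for a density $0\le\mu_t\le1$ of mass $N-t$. Define
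\[
H^\mu(x,t)=x+\int_x^\infty\mu_t,\qquad u^\mu(z,t)=\Re z+\frac1\pi\int\arg(z-s)\,\mu_t(s)\,\rd s,
\]
and $H^\mu(x,N)=x$. The function $u^\mu$ has boundary values $H^\mu$, and it is a potential. Indeed, the first two relations in \eqref{e:pot} are immediate. They determine $u^\mu$ up to a function of $t$. This function is constant, since $u^\mu-\Re z\to0$ and $\arg(1+f)\to0$ as $z=x+\ri$, $x\to+\infty$. In particular $H^\mu$ is admissible, which implies that $\mu_t$ is supported in the convex hull of the support of $\mu$. The construction commutes with rescaling.

\section{The Barrier Argument}\label{s:proof}

\subsection{Three Estimates}

In lattice units, consider height functions on $\bZ\times\{0,\dots,N\}$ with a given bottom row, equal to $x$ far to the right and to $x+N-t$ far to the left. We call a uniformly random one a \emph{trapezoid tiling}. Up to a constant, it is the height function of a strip with $\fa'=1$, $\fb'=0$ and packed north side, continued by two facets. It is Gibbs on every finite subset of $\bZ\times\{1,\dots,N-1\}$.

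\begin{prop}\label{p:trap}
Use lattice units and fix $C_0$. Let $\mu:\bR\to[0,1]$ be supported in $[-C_0n,C_0n]$, with integer mass $N\ge1$. Let $\wh H$ be the trapezoid tiling with bottom row $\lfloor H^\mu(x,0)\rfloor$. Then w.o.p., uniformly in $\mu$, we have $|\wh H-H^\mu|\le(\log n)^9$ at all vertices.
\end{prop}

\begin{prop}\label{p:frozen}
Adopt Assumptions \ref{a:shape} and \ref{a:data}, including \emph{(a)--(d)}. For each $\varepsilon\in(0,2/3)$ there are $c,C>0$ with the following property. Suppose that $(\log n)^2/n\le m\le c$, and that $|H-H^*|\le m$ on $\fD$ w.o.p. Then w.o.p.\ $H=H^*$ at all points farther than $C(n^{\delta/50-2/3}+m^{2/3-\varepsilon})$ from $\fL$.
\end{prop}

For the third estimate, assume (E) and fix $\gamma\in(0,1/10]$. Set
\[
\eta=n^{\gamma-1},\qquad r=n^{-\gamma/8},\qquad Z=\{\zeta\in\mathbb C:|\zeta-\ri\eta|\le\eta/2\}.
\]
For $v=(x,t)$ and $\zeta\in Z$ write $u_\zeta(v)=u(x+\zeta,t)$, and define $\chi_\zeta$ and $\ell_\zeta$ in the same way.

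\begin{prop}\label{p:local}
There is $\rho>0$ such that the following holds for large $n$. Let $\dist(v_1,\cK)\le\rho$ and $\zeta\in Z$. Then there are a trapezoid tiling $\wh H$, whose time span contains the ball $B(v_1,\rho)$ in its interior, and a number $A$, such that w.o.p.
\[
|\wh H(v)-u_\zeta(v)-A|\le\frac{(\log n)^{10}}n\qquad\text{at all vertices }v\in B(v_1,\rho)\text{ with }|\chi_\zeta(v)-\chi_\zeta(v_1)|\le2r.
\]
\end{prop}

Both properties persist when $\rho$ is decreased.

\subsection{Proof of Theorem \ref{t:main}}

We may assume $\delta\le1$, since otherwise the claims are trivial. It suffices to prove that
\begin{equation}\label{e:goal}
|H-H^*|\le n^{\delta/5-1}\quad\text{on $\fD$ w.o.p.}
\end{equation}
This contains the first assertion. The second then follows from Proposition \ref{p:frozen} with $m=n^{\delta/5-1}$ and $\varepsilon=\delta/2$.

\emph{Case (P).} If $\fa'=\fb'$, the domain has only one tiling, and $H=H^*$. Otherwise $\fa'=1$ and $\fb'=0$, and $H$ is a trapezoid tiling. Let $\mu=1-\del_xh$ on the south side and $\mu=0$ elsewhere. By monotonicity, $H$ can be coupled to within $n^{\delta/50-1}+1/n$ of the tiling whose bottom row is $h$ rounded down. By Proposition \ref{p:trap}, the latter is within $(\log n)^9/n$ of $H^\mu$ plus a constant. Lemma \ref{l:lln} identifies this function with $H^*$, and \eqref{e:goal} follows.

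\emph{Case (E).} Take $\gamma=\delta/10$. Let $\rho$ be as in Proposition \ref{p:local}, so small that $\rho<c_0/4$ and $\chi$ is injective on the part of $\cK$ in any ball of radius $2\rho$. We proceed in four steps.

\emph{Step 1: Restriction to a neighborhood of $\cK$.} Let $0<\rho'<\rho$, and let $V$ be the set of vertices of $\fD$ within distance $\rho'$ of $\cK$. By compactness, $|\chi(v)-\chi(v')|$ is bounded below for $v,v'\in\cK$ with $\rho/3\le|v-v'|\le\rho$. Since $\chi$ is uniformly continuous, we can fix $\rho'$ so that, for large $n$,
\begin{equation}\label{e:annulus}
|\chi_\zeta(v)-\chi_\zeta(v')|\ge c\qquad\text{if }v,v'\in V,\quad\rho/2\le|v-v'|\le2\rho/3,\quad\zeta\in Z.
\end{equation}
Let $V^\circ$ consist of the vertices of $V\setminus\del\fD$ all of whose neighbors lie in $V$. Apply Lemma \ref{l:lln} and Proposition \ref{p:frozen} with a small constant $m$. They show that w.o.p.\ $H=H^*$ beyond distance $\rho'/2$ from $\cK$. So the event
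\[
\mathcal E=\big\{|H-H^*|\le n^{\delta/50-1}\text{ at all vertices of }\fD\text{ outside }V^\circ\big\}
\]
holds w.o.p.

\emph{Step 2: The barrier.} Put $\kappa=n^{\gamma/2-1}$, and define on $V$
\begin{equation}\label{e:barrier}
U_\zeta(v)=u_\zeta(v)+\frac{|\zeta-\ri\eta|^2}\kappa,\qquad B(v)=\min_{\zeta\in Z}U_\zeta(v).
\end{equation}
By \eqref{e:pot} and Proposition \ref{p:ext},
\[
|u_\zeta-H^*|\le C\eta\log n,\qquad|\nabla_\zeta u_\zeta|\le C\log n,\qquad|\nabla_\zeta^2u_\zeta|\le C/\eta\le1/\kappa.
\]
Hence $|B-H^*|\le C\eta\log n$, and every minimizer in \eqref{e:barrier} satisfies $|\zeta-\ri\eta|\le C\kappa\log n\le\eta/4$.

Let $\zeta$ be a minimizer at $v_1$. We claim that
\begin{equation}\label{e:gap}
B(v)\le U_\zeta(v)-\fg\qquad\text{if }v\in V\text{ and }|\chi_\zeta(v)-\chi_\zeta(v_1)|>r,\qquad\text{where }\fg=c\kappa r^2=cn^{\gamma/4-1}.
\end{equation}
The gradient $\nabla_\zeta U_\zeta(v_1)$ vanishes. So \eqref{e:pot} gives $|\nabla_\zeta U_\zeta(v)|=|\ell_\zeta(v)-\ell_\zeta(v_1)|/\pi$, which is at least $cr$ by \eqref{e:lip}. The Hessian of $U_\zeta(v)$ in $\zeta$ has norm at most $3/\kappa$. A step of length $c\kappa r/3$ against the gradient stays in $Z$ and proves \eqref{e:gap}.

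\emph{Step 3: Lowering the barrier at one vertex.} For an integer $j$ let $\mathcal E_j=\{H\le B+j/n\text{ on }V\}$, and put $j_0=\lceil n^\gamma(\log n)^2\rceil$. Fix $j\ge j_0$ and $v_1\in V$. We show that the event
\begin{equation}\label{e:bad}
\mathcal E\cap\mathcal E_j\cap\{H(v_1)>B(v_1)+(j-1)/n\}
\end{equation}
has probability at most $n^{-D}$ for every $D$. It is empty if $v_1\notin V^\circ$, so let $v_1\in V^\circ$. Let $\zeta$ be a minimizer at $v_1$.

Let $\Pi$ be the set of vertices joined to $v_1$ by a lattice path in $V^\circ$ along which $|\chi_\zeta-\chi_\zeta(v_1)|\le r$. By Proposition \ref{p:ext}(2) and the Burgers equation, $\chi_\zeta$ changes by at most $C/(n\eta)\le r$ along an edge. So $|\chi_\zeta-\chi_\zeta(v_1)|\le2r$ on $\Pi\cup\del\Pi$. By \eqref{e:annulus}, this set lies in $B(v_1,\rho)$.

Put $b=U_\zeta+j/n-\fg$. On $\mathcal E\cap\mathcal E_j$ we have $H\le b$ on $\del\Pi$. At vertices of $\del\Pi\cap V^\circ$ this follows from \eqref{e:gap}. At the other vertices it follows from $\mathcal E$ and $j\ge j_0$.

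Take $\wh H$ from Proposition \ref{p:local}. Since $\fg\gg(\log n)^{10}/n$, we can add a multiple of $1/n$ to it so that w.o.p.
\[
b\le\wh H\le b+\fg/2\qquad\text{on }\Pi\cup\del\Pi.
\]
Moreover $b(v_1)+\fg/2=B(v_1)+j/n-\fg/2\le B(v_1)+(j-1)/n$. Lemma \ref{l:compare} now bounds the probability of \eqref{e:bad}.

\emph{Step 4: Conclusion.} The event $\mathcal E_j$ is certain for $j\ge Cn$. A union bound of \eqref{e:bad} over $v_1$ and over $j_0\le j\le Cn$ shows that $\mathcal E_{j_0}$ holds w.o.p. Together with $\mathcal E$, this gives $H\le H^*+Cn^{\gamma-1}(\log n)^2$ on $\fD$. The lower bound is proved in the same way, with the barrier $\max_{\zeta\in Z}(u_\zeta-|\zeta-\ri\eta|^2/\kappa)$. This proves \eqref{e:goal}. \qed

\section{The Frozen Region}\label{s:frozen}

We prove Proposition \ref{p:frozen} by comparison with a bundle of walks that follows a straight line. The moment estimate below is in the spirit of \cite{Led}.

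\begin{lem}\label{l:line}
Use lattice units. Let $\beta\in[0,1]$, and let $M,T\le Cn$ be positive integers with $M\ge(\log n)^2$. There is a random family of $M$ non-intersecting Bernoulli walks on $\{0,\dots,T\}$, uniform given its endpoints, that w.o.p.\ stays within distance $C(\sqrt{TM}+M)$ of the line $x=\beta t$.
\end{lem}

\begin{proof}
For $\beta\in\{0,1\}$ take straight walks. Otherwise start from $(0,\dots,M-1)$, and move from $\mathbf x$ to $\mathbf x+\mathbf e$, for $\mathbf e\in\{0,1\}^M$, with probability
\[
\beta^{\sum e_i}(1-\beta)^{M-\sum e_i}\,\Delta(\mathbf x+\mathbf e)/\Delta(\mathbf x).
\]
The probability of a trajectory depends only on its endpoint. By \cite{KOR}, these are transition probabilities, and the law at time $t$ is the Krawtchouk ensemble. That is, it is proportional to $\Delta(\mathbf x)^2\prod_i\binom K{x_i}\beta^{x_i}(1-\beta)^{K-x_i}$, where $K=t+M-1$.

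Let $J$ be the Jacobi matrix of the orthonormal Krawtchouk polynomials, acting on basis vectors $\mathsf e_0,\dots,\mathsf e_K$. Its diagonal entries are $\beta K+(1-2\beta)j$, and its off-diagonal entries have modulus $\sqrt{\beta(1-\beta)j(K-j+1)}$. The one-point function of the ensemble gives
\[
\bE\sum_i(x_i-\beta K)^{2M}=\sum_{j<M}\big\|(J-\beta K)^M\mathsf e_j\big\|^2\le M\big(C(\sqrt{KM}+M)\big)^{2M},
\]
since only indices up to $2M$ are involved. Markov's inequality and a union bound over $t$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:frozen}]
Fix a facet $F$, and let $\phi$ be the affine function that equals $H^*$ on it. By Assumption \ref{a:data}, $H=\phi$ at some vertex, so $n\phi$ is an integer at all vertices. Set $G=H-\phi$ if $\nabla\phi=(0,0)$, and $G=\phi-H$ otherwise. Define $G^*$ from $H^*$ in the same way. Both functions are nondecreasing in $x$.

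After a linear automorphism of the lattice, $G$ is itself a uniformly random height function. In the original coordinates, its level lines are Bernoulli walks with steps
\[
(0,1),(1,1);\qquad(1,1),(1,0);\qquad(0,1),(-1,0),
\]
for $\nabla\phi=(0,0)$, $(1,-1)$, $(1,0)$ respectively. By (G2), the tangent directions of the arcs bounding $F$ lie in the cone spanned by these two steps. So Lemma \ref{l:line} applies along any such tangent.

Each horizontal slice of $F$ is an interval. Each of its ends lies on an arc of $\fA$, or on the west or east side, where $G=0$. We show that $G\le0$ away from the right end, assuming that this end is an arc $\Gamma$. The bound $G\ge0$ away from the left end is symmetric, and the two bounds prove the proposition. Let $\Omega$ be the set of points of $\fD$ on or to the left of $\Gamma$, within the time span of $\Gamma$. Then $G^*\le0$ on $\Omega$, so w.o.p.\ $G\le2m$ within distance $2/n$ of $\Omega$.

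\emph{Step 1: Boundary values.} Put $d_0=C(n^{\delta/50-2/3}+m^{3/4})$. We claim that w.o.p.\ $G\le0$ at the points of $\del\Omega$ farther than $d_0$ from $\Gamma$.

On the west side, and on a packed north side, $G=G^*\le0$. Consider a horizontal side of $\Omega$ that lies in $\del\fD$ and is not a slice through the cusp. The point at distance $d_0$ to the left of the endpoint of $\Gamma$, if it belongs to $\fD$, lies in $F\setminus\fL_+^{\delta/50}$. So $G$ vanishes there, and $G\le0$ further to the left. Finally, on the slice through the cusp, (G3) gives $G^*\le-2m$ for $x\le E_c-d_0$. In this last case $G\le0$ also at points of $\fD$ within $2/n$ of that part of the slice.

\emph{Step 2: Improving the distance.} Suppose that, for some $d$ with $d_0\le d\le C$,
\begin{equation}\label{e:ind}
\text{w.o.p.\ $G\le0$ at all vertices of $\Omega$ farther than $d$ from $\Gamma$.}
\end{equation}
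We show that \eqref{e:ind} then holds with $d$ replaced by $C(d_0+d^{1/4}m^{1/2})$.

Let $v$ be a vertex in the interior of $\Omega$ with $\dist(v,\Gamma)\le d$. Let $v'$ be a nearest point of $\Gamma$, and $\Lambda$ the tangent line at $v'$. Then $v$ lies to the left of $\Lambda$, at distance at least $c|v-v'|$. Indeed, either $v-v'$ is normal to $\Lambda$, or $v'$ is an endpoint with non-horizontal tangent and $v-v'$ points between the left normal and $(-1,0)$.

Put $T=C\sqrt d$, and let $\Pi$ be the set of vertices in the interior of $\Omega\cap B(v',T)$. By (G1), $\Gamma$ lies to the right of $\Lambda$. If $C$ is large, its points outside $B(v',T/2)$ are at distance at least $2d$ from $\Lambda$. So a vertex of $\del\Pi$ lying more than $2d_0$ to the left of $\Lambda$ is farther than $2d_0$ from $\Gamma$. If it is also within $2/n$ of the circle $\del B(v',T)$, it is farther than $d$ from $\Gamma$. By Step 1 and \eqref{e:ind}, w.o.p.\ $G\le0$ at all such vertices of $\del\Pi$. On the rest of $\del\Pi$ we have $G\le2m$.

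Put $W=C(\sqrt{Tm}+m)$. By Lemma \ref{l:line} we can run $\lceil2mn\rceil$ walks across $B(v',2T)$, parallel to $\Lambda$, which w.o.p.\ stay between distances $2d_0$ and $2d_0+W$ to its left. Their height function $\wh G\ge0$ is Gibbs on $\Pi$. W.o.p.\ it is at least $2m$ to the right of this band, and it vanishes to the left. By Lemma \ref{l:compare}, w.o.p.\ $G(v)\le0$, provided that $v$ is more than $2d_0+W$ to the left of $\Lambda$. This proves the claim.

\emph{Step 3: Iteration.} Statement \eqref{e:ind} is empty when $d$ is the diameter of $\fD$. By Young's inequality $d_0^{1/4}m^{1/2}\le d_0+m^{2/3}$. So after $j$ applications of Step 2 it holds with
\[
d=C_j\big(n^{\delta/50-2/3}+m^{e_j}\big),\qquad e_0=0,\quad e_{j+1}=\tfrac12+\tfrac14e_j.
\]
Since $e_j\to2/3$, finitely many steps suffice. Increasing the constant extends the conclusion from vertices to faces.
\end{proof}

\section{Local Approximation by Trapezoids}\label{s:local}

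We prove Proposition \ref{p:local} by choosing a density $\mu$ whose initial slope matches that of $u_\zeta$ to high order. Such a choice is possible because a perturbation at distance $S$ needs only size $O(S)$, while the density there is at least $c\sqrt S$ away from $0$ and $1$.

\begin{proof}[Proof of Proposition \ref{p:local}]
Fix an integer $k\ge24/\gamma$, so that $r^k\le n^{-3}$. By compactness, it suffices to fix $v_0=(x_0,t_0)\in\cK$ and find $\rho>0$ such that the conclusion holds on $B(v_0,2\rho)$ for every $v_1\in B(v_0,\rho)$.

Let $R$ be such that Proposition \ref{p:ext}(3) holds within distance $4R$ of $v_0$. We will choose $S\ll R$ and then $\rho\ll S$, all independent of $n$. Pick a lattice time $s\in[t_0-4\rho,t_0-3\rho]$, and put $\ell_0(w)=\ell(w+\zeta,s)$.

\emph{Step 1: A first density.} Let $\mu_1=1+\Im\ell_0/\pi$ on $[x_0-R,x_0+R]$, and $\mu_1=0$ elsewhere. The function
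\[
g=-\ell_0-\ri\pi-\cC\mu_1
\]
is real on the interior of this interval and has bounded imaginary part above it. It is also bounded at $x_0+\ri R/2$. By reflection, $g$ is analytic with $|g|+|g'|\le C$ on $|w-x_0|\le R/2$.

We now modify $\mu_1$ outside the interval, and redefine $g$ accordingly. First add the indicator of $[x_0-2Re^{g(x_0)},x_0-2R]$ if $g(x_0)\ge0$, or of $[x_0+2R,x_0+2Re^{-g(x_0)}]$ otherwise. This makes $g(x_0)=0$. Next add the indicators of two intervals further out, symmetric about $x_0$, so that the total mass is a positive integer. The support remains bounded. We now have
\[
|g|\le CS\quad\text{on }|w-x_0|\le S,
\]
with $C$ independent of $S$, $\rho$, $\zeta$ and $n$.

By Proposition \ref{p:ext}(4), $|\Im\chi(\cdot,t_0)|\ge c\sqrt S$ on one of the intervals $J=x_0\pm[S,2S]$. By continuity, the same holds for $\chi(\cdot+\zeta,s)$ if $\rho$ is small and $n$ is large. Since $\sin(\pi\mu_1)=|\Im\chi|/|\chi(1-\chi)|$, we get
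\begin{equation}\label{e:room}
c\sqrt S\le\mu_1\le1-c\sqrt S\quad\text{on }J,
\end{equation}
with $c$ independent of $S$.

\emph{Step 2: Matching $k$ derivatives.} Write $v_1=(x_1,t_1)$ and $w_1=x_1-(t_1-s)\chi_\zeta(v_1)$. Then $w_1\in\bH^+$ and $|w_1-x_0|\le C\rho$. Rescale by $\omega=(w-x_0)/S$, so that $J$ becomes $\pm[1,2]$ and $w_1$ becomes a point $\omega_1$. Cauchy transforms are unchanged by this rescaling.

Let $\mathcal P$ be the real span of the functions $\omega^{-j}\mathbf 1_J$, $0\le j\le2k$. Consider the linear map that sends $\varphi\in\mathcal P$ to the pair formed by $\int\varphi$ and the remainder of $\cC\varphi$ modulo $(\omega-\omega_1)^k(\omega-\bar\omega_1)^k$. This remainder is a real polynomial of degree less than $2k$. When $\omega_1=0$, the map records the moments $\int\varphi\,\omega^{-j}$, $0\le j\le2k$, up to sign. It is then given by a Gram matrix, and so is invertible. By continuity its inverse is bounded by some $C_k$ for all sufficiently small $\omega_1$, which we ensure by taking $\rho\ll S$.

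Hence there is $\varphi\in\mathcal P$ with $\int\varphi=0$ and $\|\varphi\|_\infty\le C_kCS$, such that $\cC\varphi-g$ vanishes to order $k$ at $w_1$. For small $S$, \eqref{e:room} shows that $\mu=\mu_1+\varphi$ takes values in $[0,1]$. By \eqref{e:init},
\begin{equation}\label{e:match}
|\ell_0^\mu(w)-\ell_0(w)|=|g(w)-\cC\varphi(w)|\le C|w-w_1|^k\qquad\text{for $w\in\bH^+$, $|w-x_0|\le S/4$.}
\end{equation}
From here on, constants may depend on $S$.

\emph{Step 3: Comparing the limit shapes.} Let $v=(x,t)\in B(v_0,2\rho)$ satisfy $|\chi_\zeta(v)-\chi_\zeta(v_1)|\le2r$. Put
\[
z=x+\ri n^{-2},\qquad\chi=\chi(z+\zeta,t),\qquad w=z-(t-s)\chi\in\bH^+.
\]
By Proposition \ref{p:ext}(2), $|\chi-\chi_\zeta(v_1)|\le3r$. We have $w+\zeta=Q(\chi)+s\chi$, and the same relation links $w_1$ to $\chi_\zeta(v_1)$. Therefore $|w-w_1|\le Cr$, and $\chi(w+\zeta,s)=\chi$ by Proposition \ref{p:ext}(3).

By \eqref{e:match} and \eqref{e:lip}, we get $\ell_0^\mu(w)=\ell_0(w)+O(n^{-3})$ and $\chi_0^\mu(w)=\chi+O(n^{-3})$. So the point
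\[
\hat z=w+(t-s)\chi_0^\mu(w)=z+O(n^{-3})
\]
lies in $\bH^+$, and $w$ is the foot of $(\hat z,t-s)$ for $\mu$. Integrating \eqref{e:match} from $w_1$ to $w$ gives $u^\mu(w,0)=u(w+\zeta,s)+A+O(n^{-3})$, where $A$ does not depend on $v$. Now apply \eqref{e:char} to both potentials, using $|\ell_0(w)|\le C\log n$. This yields
\[
u^\mu(\hat z,t-s)=u(z+\zeta,t)+A+O(n^{-3}\log n).
\]
Replacing $\hat z$ and $z$ by $x$ costs $O(n^{-2}\log n)$. On the left this holds because $\mu_{t-s}\le1$ has bounded support, and on the right by Proposition \ref{p:ext}(2). Thus $H^\mu(x,t-s)=u_\zeta(v)+A+O(1/n)$.

Take for $\wh H$ the trapezoid tiling associated with $\mu$, started at time $s$. Its time span is at least $1$, so it covers $B(v_0,2\rho)$. Proposition \ref{p:trap} completes the proof.
\end{proof}

\section{Concentration on Trapezoids}\label{s:trap}

In this section we prove Proposition \ref{p:trap}. We use lattice units throughout.

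\subsection{One Step of the Chain}

Row $t$ of a trapezoid tiling has $k=N-t$ \emph{holes} $x_1<\dots<x_k$, defined by $\wh H(x,t)=x+\#\{i:x_i\ge x\}$. The height constraints say exactly that the holes $\mathbf x'$ of the next row satisfy $x_i<x_i'\le x_{i+1}$. Write $\nabla F(z)=F(z)-F(z-1)$. For every $l\ge0$,
\begin{equation}\label{e:det}
\sum_{\mathbf x'}\Delta(\mathbf x',z_1,\dots,z_l)=\frac1{(k+l-1)!}\,\nabla_{z_1}\cdots\nabla_{z_l}\Delta(\mathbf x,z_1,\dots,z_l).
\end{equation}
To see this, write $\Delta$ as a determinant in the polynomials $b_j(x)=x(x+1)\cdots(x+j-1)/j!$, which satisfy $\nabla b_{j+1}=b_j$. Summing the $i$-th row on the left gives the entries $b_{j+1}(x_{i+1})-b_{j+1}(x_i)$. The same determinant arises on the right after subtracting consecutive $\mathbf x$-rows and expanding along the constant column.

The case $l=0$ shows that the number of ways to complete a row is proportional to $\Delta(\mathbf x)$. So the rows form a Markov chain, with transition probabilities $(k-1)!\,\Delta(\mathbf x')/\Delta(\mathbf x)$.

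Let $P_t(z)=\prod_i(z-x_i)$ and $\nu_t=\sum_i\mathbf 1_{[x_i,x_i+1]}$. Define
\[
q_t=\cC\nu_t=\nabla\log P_t,\qquad R_t=\frac{P_{t+1}}{P_t},\qquad X(q)=\frac1{1-e^q}.
\]
Then $q_{t+1}-q_t=\nabla\log R_t$. By interlacing, $R_t$ has nonnegative residues, so it maps $\bH^+$ to $\bH^-$. We write $\bE_t$ for the expectation given rows $0,\dots,t$. The first identity below is a discrete form of the fact that the expected characteristic polynomial of a random minor is a derivative; see for instance \cite{GM}.

\begin{lem}\label{l:moments}
For $z\in\bH^+$,
\[
\bE_tR_t(z)=\frac{1-e^{-q_t(z)}}k,\qquad\bE_t\Big|\frac{R_t(z)}{\bE_tR_t(z)}-1\Big|^2\le\frac{|\Im X(q_t(z))|}{\Im z}.
\]
\end{lem}

\begin{proof}
The case $l=1$ of \eqref{e:det} reads $\bE_tP_{t+1}=\nabla P_t/k$, which is the first claim. Put $\epsilon=e^{-q_t(z)}=P_t(z-1)/P_t(z)$. The case $l=2$, with $(z_1,z_2)=(z,\bar z)$, reads
\[
\bE_t|R_t(z)|^2=\frac1{k(k+1)}\Big(|1-\epsilon|^2+\frac{\Im\epsilon}{\Im z}\Big).
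\]
The second claim follows, because $|\Im X(q_t(z))|=\Im\epsilon/|1-\epsilon|^2$.
\end{proof}

For $-\pi<\Im q<0$ put $\sigma(q)=\sin|\Im q|$. Direct computation gives
\begin{equation}\label{e:X}
\frac{\rd}{\rd q}\log(1-e^{-q})=-X,\qquad X'=X(X-1),\qquad|\Im X|=|X'|\,\sigma,\qquad|X|,|X-1|\le\frac1\sigma.
\end{equation}
The Schwarz--Pick lemma, applied to the maps $e^{q_t}$, $R_t$ and $\bE_tR_t$ from $\bH^+$ to $\bH^-$, gives
\begin{equation}\label{e:pick}
|q_t'(z)|\le\frac{\sigma(q_t(z))}{\Im z},\qquad|(\log R_t)'(z)|,\ |(\log\bE_tR_t)'(z)|\le\frac1{\Im z}.
\end{equation}
The first bound also holds for the function $p_t$ of Section \ref{s:Hmu}. By Harnack's inequality, each of $\sigma(q_t)$ and $|\Im X(q_t)|$ varies by a bounded factor on any disc $|s-z|\le\Im z/2$.

\subsection{Estimates along a Characteristic}

Set $M=(\log n)^4$ and $K=M^2$.

\begin{lem}\label{l:locallaw}
Let $T<N$ be a nonnegative integer, and let $z\in\bH^+$ satisfy $\Im z\cdot\sigma(p_T(z))\ge K$. Then w.o.p.\ $|q_T(z)-p_T(z)|\le M/\Im z$.
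\end{lem}

\begin{proof}
Let $w$ be the foot of $(z,T)$. Abbreviate $p=p_T(z)$, $\sigma=\sigma(p)$, $\chi=X(p)$ and $b=-\Im\chi=|X'(p)|\sigma$. For $0\le t\le T$ put
\[
z_t=w+t\chi,\qquad y_t=\Im z_t,\qquad D_t=q_t(z_t)-p.
\]
Then $y_{t+1}=y_t-b$ and $|\chi|\le1/\sigma\le y_t/K$. In particular $y_0/y_T\le Cn$. Since $|\wh H-H^\mu|\le2$ on the bottom row, integration by parts gives $|D_0|\le C/y_0$.

Let $\tau$ be the first time at which $|D_t|>M/y_t$, and fix $t<\min(\tau,T)$. Then $|D_t|\le\sigma M/K$. So on the disc $|s-z_t|\le y_t/2$ we have $\sigma(q_t(s))\le C\sigma$ and $|\Im X(q_t(s))|\le Cb$. Let $\varrho=R_t/\bE_tR_t$ and $\xi=\log\varrho$, and let $\mathcal S$ be the segment $[z_{t+1}-1,z_{t+1}]$. It lies within $2/\sigma$ of $z_t$. By Lemma \ref{l:moments} and \eqref{e:X},
\begin{equation}\label{e:step}
D_{t+1}-D_t=\Big[q_t(z_{t+1})-q_t(z_t)-\chi\nabla q_t(z_{t+1})\Big]+\int_{\mathcal S}\big(\chi-X(q_t(s))\big)q_t'(s)\,\rd s+\int_{\mathcal S}\xi'(s)\,\rd s.
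\end{equation}
We estimate the three terms in turn.

The first is the error, at $z_t=z_{t+1}-\chi$, of linear interpolation between the ends of $\mathcal S$. Near $\mathcal S$ and $z_t$ we have $|q_t''|\le C\sigma/y_t^2$, by \eqref{e:pick} and Cauchy's estimate. So this term is at most $C|\chi(1-\chi)|\sigma/y_t^2=Cb/y_t^2$.

For the second, \eqref{e:pick} gives $|q_t-p|\le\theta:=|D_t|+C/y_t$ on $\mathcal S$. Since $|X''/X'|=|2X-1|\le C/\sigma$ near $p$, we have on $\mathcal S$
\[
|\chi-X(q_t)|\le|X'(p)|\,\theta\,(1+C\theta/\sigma),\qquad|q_t'|\le\frac{\sigma+\theta}{y_{t+1}}\le\frac\sigma{y_t}(1+C\theta/\sigma).
\]
Here we used $b/y_t\le1/(\sigma y_t)\le\theta/\sigma$. Moreover $\theta^2/\sigma\le CM^2/(Ky_t)=C/y_t$. So the second term is at most $(b/y_t)(|D_t|+C/y_t)$.

For the third, Lemma \ref{l:moments} gives $\bE_t|\varrho-1|^2\le Cb/y_t$ on the disc. By Cauchy's formula, $\bE_t|\varrho'|^2\le Cb/y_t^3$ on $\mathcal S$, and also $\bE_t\varrho'=0$. We have $|\xi'|\le C/y_t$ by \eqref{e:pick}, and $\xi'=\varrho'+\xi'(1-\varrho)$. Hence, on $\mathcal S$,
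\[
\bE_t|\xi'|^2\le\frac{Cb}{y_t^3},\qquad|\bE_t\xi'|=|\bE_t[\xi'(1-\varrho)]|\le\frac{Cb}{y_t^2}.
\]

Altogether $D_{t+1}-D_t=a_t+m_t$, where $m_t$ is a martingale difference and
\[
|a_t|\le\frac b{y_t}|D_t|+\frac{Cb}{y_t^2},\qquad|m_t|\le\frac C{y_t},\qquad\bE_t|m_t|^2\le\frac{Cb}{y_t^3}.
\]
We have $\sum_{s<t}b/y_s^{j+1}\le1/y_t^j$ for $j=1,2$. By Freedman's inequality \cite{Fre}, w.o.p.
\[
\Big|\sum_{s<\min(t,\tau)}m_s\Big|\le\frac{(\log n)^2}{y_t}\qquad\text{for all }t\le T.
\]
On this event, for $t\le\min(\tau,T)$,
\[
|D_t|\le\frac{C(\log n)^2}{y_t}+S_t,\qquad\text{where}\quad S_t=\sum_{s<t}\frac b{y_s}|D_s|.
\]
Since $(y_t-b)(1+b/y_t)\le y_t$, this implies $y_{t+1}S_{t+1}\le y_tS_t+C(\log n)^2b/y_t$. Summing, we get $y_tS_t\le C(\log n)^2\log(y_0/y_t)$. Therefore $|D_t|\le C(\log n)^3/y_t<M/y_t$ for all $t\le\min(\tau,T)$. This forces $\tau>T$ and proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{p:trap}}

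Fix a vertex $(x,T)$, and let $\nu=\nu_T-\mu_T$. This density has mass zero, and $\wh H(x,T)-H^\mu(x,T)=\int_x^\infty\nu$. We may assume that $|x|\le Cn$ and $N-T>4K$, since otherwise this integral is zero or at most $4K$. Define
\[
\alpha(y)=\int\frac{y^2\mu_T(s)\,\rd s}{(x-s)^2+y^2}=y\,|\Im p_T(x+\ri y)|,\qquad\beta(y)=\int\frac{y^2(1-\mu_T(s))\,\rd s}{(x-s)^2+y^2}=\pi y-\alpha(y).
\]
Both are continuous and nondecreasing. There is $y_*\in[1,Cn]$ at which $\min(\alpha,\beta)=2K$. For $y\ge y_*$ we have $y\,\sigma(p_T(x+\ri y))\ge(2/\pi)\min(\alpha,\beta)\ge K$. Apply Lemma \ref{l:locallaw} at the integers $y\in[y_*,n^3]$, and interpolate using \eqref{e:pick}. Then w.o.p.
\begin{equation}\label{e:ray}
|\cC\nu(x+\ri y)|\le2M/y\qquad\text{for all }y_*\le y\le n^3.
\end{equation}
For $y\ge n^3$ we have $|\cC\nu(x+\ri y)|\le Cn^2/y^2$, because $\nu$ has mass zero and is supported in $[-Cn,Cn]$.

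Let $A(y)=\int\arg(x+\ri y-s)\,\nu(s)\,\rd s$. Then $A'(y)=\Re\cC\nu(x+\ri y)$ and $A(\infty)=0$. Hence $|A(y_*)|+y_*|A'(y_*)|\le CM\log n$. The function
\[
\psi(s)=\pi\mathbf 1_{s>0}-\arg(\ri-s)+\Re\frac1{\ri-s}
\]
satisfies $|\psi(s)|\le C/(1+s^2)$, and
\[
\pi\int_x^\infty\nu=A(y_*)-y_*A'(y_*)+\int\psi\Big(\frac{s-x}{y_*}\Big)\nu(s)\,\rd s.
\]
We have both $|\nu|\le2\mu_T+\nu$ and $|\nu|\le2(1-\mu_T)-\nu$. So the last integral is at most
\[
C\big(\min(\alpha(y_*),\beta(y_*))+y_*|\Im\cC\nu(x+\ri y_*)|\big)\le CK,
\]
by \eqref{e:ray}. Thus w.o.p.\ $|\wh H(x,T)-H^\mu(x,T)|\le CK\le(\log n)^9$. A union bound over $(x,T)$ completes the proof. \qed

\end{document}
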